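\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Exact laws for the greedy independent set\\ on random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the law of the size of the greedy independent set, and of the greedy matching, on random bipartite planar maps with arbitrary face degrees. On a large uniform quadrangulation the jamming constant is $(\sqrt7-1)/3$, the greedy matching misses a fraction $1/\sqrt7$ of the vertices, and both sizes have Gaussian fluctuations with explicit variances. The proofs rest on identities, valid in every genus, which express the two laws through characters of the symmetric groups evaluated at Young diagrams with signed side lengths.
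\end{abstract}

\section{Introduction}

Let the vertices of a finite graph $\Gamma$ arrive at independent times, uniform on $[0,1]$. On arrival a vertex becomes \emph{active} if it has no active neighbour, and is \emph{blocked} otherwise. We write $G(\Gamma,s)$ for the number of active vertices at time $s$. At time $1$ these vertices form the \emph{greedy independent set}. In physics this process is called random sequential adsorption \cite{Evans}, and the limiting proportion of active vertices along a sequence of graphs is its \emph{jamming constant}.

The jamming constant is known on the line \cite{Flory}, on ladders \cite{BK,FP}, and on many trees and locally tree-like graphs \cite{BJM,BJL,KMMS,PS}. The whole law of the size is known much more rarely. Panholzer \cite{Pan} and Contat \cite{Contat} obtained it for uniform Cayley trees, and Contat explained it by an identity in law with the number of vertices at even height. These computations use the fact that the graph is, at least locally, a line or a tree. On the usual two-dimensional lattices no exact value is known.

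For equilibrium models, it often helps to replace a planar lattice by a random planar map. The Ising model in a field \cite{Kaz} and hard particles \cite{BDG} were solved in this way. We show that the greedy algorithm is also exactly solvable on random maps. To our knowledge, this gives the first exact jamming constants of two-dimensional graphs.

Recall that a \emph{planar map} is a connected multigraph embedded in the oriented sphere, up to deformation. It is \emph{rooted} if an oriented edge is distinguished, and it is a \emph{quadrangulation} if all faces have degree $4$. Let $G_n$ be the size of the greedy independent set on a uniform rooted quadrangulation with $n$ faces, and hence $n+2$ vertices.

\begin{theorem}\label{thm:quad}
For $n\ge1$ and $u>0$,
\begin{equation}\label{eq:quad}
\E\big[u^{G_n}\big]=\frac{n!\,(n+2)!}{8\cdot3^n\,(2n+2)!}\,[x^{n+2}]\,h(x)^{2n+2},
\end{equation}
where
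\[
h(x)=2\sqrt{1-4ux}-\frac{2u\sqrt{1-4(1+u)x}+1-u}{1+u}.
\]
Moreover
\[
\frac1{\sqrt n}\Big(G_n-\frac{\sqrt7-1}{3}\,n\Big)\xrightarrow[n\to\infty]{(d)}\mathcal N\Big(0,\frac{20\sqrt7-44}{63}\Big).
\]
\end{theorem}

For example, \eqref{eq:quad} gives $(u+5u^2+3u^3)/9$ when $n=2$. Indeed, up to parallel edges, four of the nine quadrangulations are stars with three leaves, and on the other five the size is always $2$.

Theorem \ref{thm:quad} comes from a formula for all even face degrees and all times. For a bipartite map $\m$, let $|\m|$ be its number of vertices and put $q(\m)=\prod_{\text{faces}}q_{\deg/2}$, where $q_1,q_2,\dots$ are indeterminates. Given $u>0$ and $s\in[0,1]$, define
\begin{equation}\label{eq:tabG}
\begin{array}{c|ccc}
i&1&2&3\\\hline
\theta_i&1+(u-1)s&2+(u-1)s&2(1-s)\\[2pt]
\varepsilon_i&2&-\frac{2u}{1+u}&\frac{u-1}{1+u}
\end{array}
\end{equation}
Note that $\sum\varepsilon_i=1$ and $\sum\varepsilon_i\theta_i=0$. Let $(\zeta_i)$ be the unique power series in $q_1,q_2,\dots$ such that
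\begin{equation}\label{eq:system}
\zeta_i=t\theta_i+Q(\zeta_i),\qquad Q(\zeta)=\sum_{k\ge1}q_k\big[X(\zeta)^k\big]_{\ge0},\qquad X(\zeta)=\zeta\prod_i\Big(1-\frac{\zeta_i}{\zeta}\Big)^{\varepsilon_i}.
\end{equation}
Here $X^k$ is expanded in decreasing powers of $\zeta$, and $[\,\cdot\,]_{\ge0}$ is the polynomial part.

\begin{theorem}\label{thm:gf}
We have $\sum_i\varepsilon_i\zeta_i=0$ and, summing over all rooted bipartite planar maps,
\[
\sum_\m|\m|\,t^{|\m|-1}q(\m)\,\E\big[u^{G(\m,s)}\big]=\sum_i\varepsilon_i\theta_i\,(t\theta_i-\zeta_i).
\]
In particular this series is algebraic when the face degrees are bounded.
\end{theorem}

We deduce the limiting density at every time. Take nonnegative numbers $q_k$ with $q_1=0$, and put $f(c)=\sum_k\binom{2k-1}{k}q_kc^k$. We assume that $f'(R)=1$ for some $R>0$ smaller than the radius of convergence of $f$. Up to normalization this is the regular critical case of \cite{MM}, and it covers every nonzero finitely supported sequence. The \emph{Boltzmann map} $\m_n$ is a rooted bipartite planar map with $n$ vertices, sampled proportionally to $q(\m)$, for those $n$ for which this makes sense. Set $t_*=R-f(R)$ and
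\[
\psi(x)=\frac1{2t_*}\Big(Rx+\sum_{k\ge2}q_kR^k\sum_{j=1}^k\binom{2k}{k+j}(-x)^j\Big).
\]
We will see that $\psi$ is increasing on $[0,2]$, with $\psi(0)=0$ and $\psi(2)\ge1$.

\begin{theorem}\label{thm:clt}
For every $s\in[0,1]$ there is $\sigma^2\ge0$ such that
\[
\frac{G(\m_n,s)-\rho(s)\,n}{\sqrt n}\xrightarrow[n\to\infty]{(d)}\mathcal N(0,\sigma^2),\qquad\text{where}\quad\rho(s)=\int_0^s\frac{\dd r}{1+\psi^{-1}(r)}.
\]
For quadrangulations, $\rho(s)=(\sqrt{1+6s}-1)/3$.
\end{theorem}

\paragraph{Independent sets of edges.}
Now let the edges arrive in a uniform order, parallel edges being distinct, and keep each edge which is disjoint from those already kept. Let $M(\Gamma)$ be the size of the resulting \emph{greedy matching}. Dyer, Frieze and Pittel \cite{DFP} found its asymptotics on Cayley trees, and Contat \cite[Theorem 3]{Contat} found its law on uniform plane trees, that is, on planar maps with one face. For general maps we use
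\begin{equation}\label{eq:tabM}
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
\theta_i&1&1+\sqrt u&1-\sqrt u&0\\
\varepsilon_i&2&-1&-1&1
\end{array}
\end{equation}

\begin{theorem}\label{thm:match}
Theorem \ref{thm:gf} holds with $M(\m)$ in place of $G(\m,s)$ and \eqref{eq:tabM} in place of \eqref{eq:tabG}. The convergence in Theorem \ref{thm:clt} holds for $M(\m_n)$, with $(1-\rho'(1))/2$ in place of $\rho(s)$. On a uniform rooted quadrangulation with $n$ faces, the size $M_n$ of the greedy matching satisfies \eqref{eq:quad} with $h(x)=\sum_i\varepsilon_i\sqrt{1-4\theta_ix}$, and
\[
\frac1{\sqrt n}\Big(M_n-\Big(1-\frac1{\sqrt7}\Big)\frac n2\Big)\xrightarrow[n\to\infty]{(d)}\mathcal N\Big(0,\frac{77\sqrt7-53}{2744}\Big).
\]
\end{theorem}

\paragraph{Identities in every genus.}
The appearance of $\rho'(1)$ in Theorem \ref{thm:match} reflects an exact relation between the two algorithms, which does not require planarity.

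\begin{theorem}\label{thm:id}
Let $\m$ be uniform among the rooted bipartite maps on an oriented surface of given genus with given face degrees. Let $p(s)$ be the probability that a uniform vertex of $\m$ becomes active, given that it arrives at time $s$. Then
\[
p(1/2)=\frac12\qquad\text{and}\qquad p(1)=1-\frac{2\,\E[M(\m)]}{|\m|}.
\]
\end{theorem}

Both identities can fail for an individual map: the first fails on the star with three leaves, and the second on the cycle of length $4$.

The main step, in Section \ref{sec:young}, is to show that $\E[u^G]$ and $\E[u^M]$, summed over maps with given faces, count embeddings of these maps in Young diagrams with signed side lengths. For vertices this follows from inclusion--exclusion. For edges we show that both sides obey the same recursion, in the spirit of \cite{Contat}. Two known character formulas then apply: the one conjectured by Stanley \cite{Stanley} and proved by F\'eray \cite{Feray}, in the form given by F\'eray and \'Sniady \cite{FS}, and the Frobenius formula of Rattan and \'Sniady \cite{RS}. Rectangles with a negative side already appear in \cite{RS}. In Section \ref{sec:planar} we extract the planar part, and in Section \ref{sec:limit} we prove the limit theorems. Bipartiteness is essential to the method, which does not cover triangulations.

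\section{Greedy independent sets and Young diagrams}\label{sec:young}

In this section we express both laws through characters and prove Theorem \ref{thm:id}.

\subsection{Maps and characters}

Let $\pi$ be a permutation of a finite set $E$ with cycle lengths $\mu=(k_1,\dots,k_\ell)$. Let $\Fact(\pi)$ be the set of pairs $\sigma=(\sigma_\bullet,\sigma_\circ)$ of permutations with $\sigma_\bullet\sigma_\circ=\pi$, composed from right to left. The graph $\Gamma(\sigma)$ has a black vertex for each cycle of $\sigma_\bullet$ and a white vertex for each cycle of $\sigma_\circ$, and each $e\in E$ is an edge joining the two cycles which contain it. This is the usual encoding of bicoloured maps with labelled edges, of any genus and possibly disconnected. The faces are the cycles of $\pi$ and have degrees $2k_1,\dots,2k_\ell$.

A \emph{staircase} is a list of numbers $(x_i,y_i)_{1\le i\le r}$. For a bicoloured graph $\Gamma$ put
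\[
N_\Gamma=\sum_\varphi\ \prod_{b\text{ black}}x_{\varphi(b)}\prod_{w\text{ white}}y_{\varphi(w)},
\]
where $\varphi$ runs over the labellings of the vertices by $\{1,\dots,r\}$ such that $\varphi(b)\le\varphi(w)$ whenever a black vertex $b$ is adjacent to a white vertex $w$. With $a_i=x_1+\dots+x_i+y_{i+1}+\dots+y_r$, define
\begin{equation}\label{eq:H}
H(z)=(z-a_0)\prod_{i=1}^r\frac{z-a_i}{z-a_i-y_i}=z\exp\Big(\sum_{j\ge2}S_jz^{-j}\Big),
\end{equation}
so that
\begin{equation}\label{eq:S}
jS_j=-a_0^j+\sum_{i=1}^r\big((a_i+y_i)^j-a_i^j\big).
\end{equation}
The $r+1$ zeros and $r$ poles of $H$ can be any complex numbers with equal sums. Hence $S_2,\dots,S_r$ take arbitrary values, and a polynomial in the $S_j$ which vanishes on all staircases is zero.

Regarding the $S_j$ in \eqref{eq:H} as indeterminates, define the polynomial
\begin{equation}\label{eq:C}
C_\mu(S)=[z_1^{-1}]\cdots[z_\ell^{-1}]\prod_{i=1}^\ell\frac{H(z_i)H(z_i-1)\cdots H(z_i-k_i+1)}{k_i}\prod_{i<j}\frac{(z_i-z_j)(z_i-z_j+k_j-k_i)}{(z_i-z_j-k_i)(z_i-z_j+k_j)}.
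\end{equation}
We first expand in decreasing powers of $z_\ell$ and extract the coefficient, then do the same with $z_{\ell-1}$, and so on. The next lemma combines the two known character formulas.

\begin{lemma}\label{lem:char}
For every staircase, $\sum_{\sigma\in\Fact(\pi)}N_{\Gamma(\sigma)}=C_\mu(S)$.
\end{lemma}

\begin{proof}
Both sides are polynomials in $(x_i,y_i)$, so we may assume that the $-x_i$ and $y_i$ are large positive integers. Let $\lambda$ be the Young diagram with $-x_i$ rows of length $y_i+\dots+y_r$ for each $i$. Its normalized character is
\[
\mathrm{Ch}_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|E|)!}\,\frac{\chi^\lambda(\pi)}{\dim\lambda}.
\]
The zeros and poles of $H$ are the contents of the addable and removable boxes of $\lambda$. For this function $H$, \cite[Theorem 5]{RS} states that $C_\mu(S)=(-1)^\ell\,\mathrm{Ch}_\mu(\lambda)$.

By \cite[Theorem 2]{FS}, applied to $\sigma_\circ^{-1}\sigma_\bullet^{-1}=\pi^{-1}$, we have $\mathrm{Ch}_\mu(\lambda)=\sum_\sigma\operatorname{sgn}(\sigma_\circ)N^\lambda(\sigma)$. Here $N^\lambda(\sigma)$ counts the assignments of rows to black vertices and columns to white vertices which send every edge to a box of $\lambda$. If there are $m$ black vertices, then $N_{\Gamma(\sigma)}=(-1)^mN^\lambda(\sigma)$ and $\operatorname{sgn}(\sigma_\circ)=(-1)^{\ell+m}$.
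\end{proof}

In particular $C_\mu$ does not depend on the order of the $k_i$. Let
\[
\mathcal Z(S)=\sum_\mu C_\mu(S)\prod_{k\ge1}\frac{(q_k/k)^{m_k}}{m_k!},
\]
where $\mu$ runs over all partitions and has $m_k$ parts equal to $k$. On a staircase, $\mathcal Z$ is the exponential generating function of edge-labelled bicoloured maps with weight $q(\m)N_\m$. This weight is multiplicative over components, so $\log\mathcal Z$ counts the connected maps.

Give degree $j$ to $S_j$ and degree $1-k$ to $q_k$. A connected map of genus $g$ has $2-2g+\sum_i(k_i-1)$ vertices, and $N_\m$ is homogeneous of degree $|\m|$ in $(x_i,y_i)$. Therefore
\begin{equation}\label{eq:genus}
\log\mathcal Z=\sum_{g\ge0}F_g,
\end{equation}
where $F_g$ is homogeneous of degree $2-2g$ and counts the connected maps of genus $g$.

We will evaluate these series at
\begin{equation}\label{eq:spec}
S_j=-\frac{t^j}{j}\sum_i\varepsilon_i\theta_i^j,\qquad\text{that is,}\qquad H(z)=z\prod_i\Big(1-\frac{t\theta_i}{z}\Big)^{\varepsilon_i}.
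\end{equation}

\subsection{Independent set of vertices}

\begin{prop}\label{prop:G}
With $S$ given by \eqref{eq:spec} and \eqref{eq:tabG},
\[
\sum_{\sigma\in\Fact(\pi)}t^{|\Gamma(\sigma)|}\,\E\big[u^{G(\Gamma(\sigma),s)}\big]=C_\mu(S).
\]
\end{prop}

\begin{proof}
Fix a bicoloured graph $\Gamma$ and distinct arrival times, and let $V_s$ be the set of vertices arrived by time $s$. The set of active vertices at time $s$ is the only independent set $A\subset V_s$ such that every vertex of $V_s\setminus A$ has an earlier neighbour in $A$. This follows by induction along the order of arrival. Thus
\[
u^{G(\Gamma,s)}=\sum_{A\subset V_s\text{ independent}}u^{|A|}\prod_{v\in V_s\setminus A}\big(1-\mathbf 1\{v\text{ has no earlier neighbour in }A\}\big).
\]
Expanding the product gives
\begin{equation}\label{eq:IE}
u^{G(\Gamma,s)}=\sum_{A,B}u^{|A|}(-1)^{|B|}.
\end{equation}
The sum is over disjoint sets $A,B\subset V_s$ such that no edge has both ends in $A$, and on each edge between $A$ and $B$ the end in $B$ arrives first.

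Cut $[0,s]$ into $m$ equal intervals, numbered $j=1,\dots,m$ from left to right, and put $\tau=ts/m$. Label the vertices and define a staircase as follows.
\[
\begin{array}{c|c|c|c}
\text{label }i&\text{black vertices}&\text{white vertices}&(x_i,y_i)\\\hline
1&\text{outside }A\cup B&\text{none}&(t,0)\\
1+j&\text{in }B,\text{ arrived in interval }j&\text{in }A,\text{ arrived in interval }j&(-\tau,u\tau)\\
2m+2-j&\text{in }A,\text{ arrived in interval }j&\text{in }B,\text{ arrived in interval }j&(u\tau,-\tau)\\
2m+2&\text{none}&\text{outside }A\cup B&(0,t)
\end{array}
\]
Unless two vertices arrive in the same interval, the conditions on $(A,B)$ say exactly that the black label is at most the white label on every edge. Taking expectations in \eqref{eq:IE}, we get $N_\Gamma\to t^{|\Gamma|}\E[u^{G(\Gamma,s)}]$ as $m\to\infty$.

It remains to find the limit of $S_j$. We have $a_0=t\theta_1$ and $a_i-a_{i-1}=x_i-y_i$. So the sequence $(a_i)$ first jumps to $t\theta_2$, moves to $t\theta_3$ in $m$ steps equal to $-(1+u)\tau$, returns to $t\theta_2$ in $m$ opposite steps, and finally jumps to $t\theta_1$. The two middle parts of \eqref{eq:S} are Riemann sums up to $O(1/m)$, so
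\[
jS_j\longrightarrow t^j\Big(-\theta_1^j+\frac{u}{1+u}(\theta_2^j-\theta_3^j)-\frac1{1+u}(\theta_2^j-\theta_3^j)+\theta_2^j-\theta_1^j\Big)=-t^j\sum_i\varepsilon_i\theta_i^j.
\]
We conclude by passing to the limit in Lemma \ref{lem:char}.
\end{proof}

\subsection{Independent set of edges}

The law of $M(\Gamma)$ depends on the multiplicities of the edges, whereas $N_\Gamma$ does not. So the next identity cannot be proved one graph at a time.

\begin{prop}\label{prop:M}
Let the edges arrive according to any fixed order on $E$. With $S$ given by \eqref{eq:spec} and \eqref{eq:tabM},
\[
\sum_{\sigma\in\Fact(\pi)}t^{|\Gamma(\sigma)|}\,u^{M(\Gamma(\sigma))}=C_\mu(S).
\]
The same therefore holds in expectation for a uniform order.
\end{prop}

Put $\kappa=\sqrt u$. In this subsection we use the staircase
\[
(x_1,y_1)=\big(\kappa t,(1+\kappa)t\big),\qquad(x_2,y_2)=\big((1-\kappa)t,-\kappa t\big).
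\]
Its function $H$ has zeros $t,0,t$ and poles $(1\pm\kappa)t$, in agreement with \eqref{eq:tabM}. It satisfies
\begin{equation}\label{eq:rel}
x_1+x_2=y_1+y_2=t,\qquad x_1y_1+x_1y_2+x_2y_2=ut^2,\qquad x_1+y_2=0.
\end{equation}
For $e\in E$, let $\Gamma^e(\sigma)$ be obtained from $\Gamma(\sigma)$ by deleting both ends of $e$ and their incident edges. We begin with a Markov property.

\begin{lemma}\label{lem:markov}
Consider the pairs $\sigma\in\Fact(\pi)$ for which the black and white cycles containing $e$ are given cycles $b$ and $w$, and assume there is at least one. There is a bijection $\sigma\mapsto\sigma'$ from these pairs onto $\Fact(\pi')$, for some permutation $\pi'$ of $E\setminus(b\cup w)$, such that $\Gamma^e(\sigma)$ is $\Gamma(\sigma')$ together with a fixed number of isolated vertices.
\end{lemma}

\begin{proof}
First prescribe only $b$. Write $\sigma_\bullet=b\,\bar\sigma_\bullet$, where $\bar\sigma_\bullet$ is an arbitrary permutation of $E\setminus b$, extended by the identity. Then $\bar\sigma_\bullet\sigma_\circ$ equals the fixed permutation $\tilde\pi=b^{-1}\pi$. Let $\bar\sigma_\circ$ and $\bar\pi$ be obtained by erasing the elements of $b$ from the cycles of $\sigma_\circ$ and $\tilde\pi$.

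We have $\sigma_\circ(x)=\tilde\pi(x)$ whenever either side belongs to $b$. It follows that $\bar\sigma_\bullet\bar\sigma_\circ=\bar\pi$. Since a factorization is determined by its first factor, $\sigma\mapsto\bar\sigma$ is a bijection onto $\Fact(\bar\pi)$. Deleting the vertex $b$ from $\Gamma(\sigma)$ leaves $\Gamma(\bar\sigma)$ and one isolated vertex for each cycle of $\tilde\pi$ contained in $b$.

The same observation shows that $\sigma_\circ$ is recovered from $\bar\sigma_\circ$ by reinserting the elements of $b$ at places which depend only on $\tilde\pi$. If $w\subset b$, then $w$ is one of the isolated vertices and we are done. Otherwise, prescribing $w$ amounts to prescribing one cycle of $\bar\sigma_\circ$. We remove this cycle by applying the same argument to $\bar\sigma_\circ^{-1}\bar\sigma_\bullet^{-1}=\bar\pi^{-1}$.
\end{proof}

The second lemma says that, on average, $N_\Gamma$ follows the recursion of the greedy matching. Its proof moves a transposition between the two factors, an operation used in \cite{FS} to produce cancellations.

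\begin{lemma}\label{lem:switch}
For every $e\in E$ we have $\sum_{\sigma\in\Fact(\pi)}N_{\Gamma(\sigma)}=ut^2\sum_{\sigma\in\Fact(\pi)}N_{\Gamma^e(\sigma)}$.
\end{lemma}

\begin{proof}
Call a vertex \emph{marked} if it is black with label $2$ or white with label $1$. A labelling is allowed exactly when its marked vertices are independent. Thus $Z=\sum_\sigma N_{\Gamma^e(\sigma)}$ is the total weight of the pairs $(\sigma,I)$, where $I$ is an independent set of $\Gamma^e(\sigma)$. Let $Z_\circ$ (resp.\ $Z_\bullet$) be the weight of the pairs in which the white (resp.\ black) end of $e$ has a neighbour in $I$. Summing over the labels of the two ends of $e$ gives
\[
\sum_\sigma N_{\Gamma(\sigma)}=x_1y_2Z+x_1y_1(Z-Z_\circ)+x_2y_2(Z-Z_\bullet).
\]
By \eqref{eq:rel}, it suffices to prove that $y_1Z_\circ=x_2Z_\bullet$.

Take a pair counted by $Z_\circ$. Write the white cycle of $e$ as $(e,A,e',B)$, where $A,B$ are possibly empty words and $e'$ is the last edge whose black end is in $I$. Let $(e,C)$ and $(e',D)$ be the black cycles of $e$ and $e'$. They are distinct, since only the second is in $I$. Replace $\sigma$ by $\big(\sigma_\bullet\,(e\,e'),\ (e\,e')\,\sigma_\circ\big)$, which is still in $\Fact(\pi)$. Only the following cycles change:
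\[
\text{white: }(e,A,e',B)\longleftrightarrow(e,A),\ (e',B),\qquad\text{black: }(e,C),\ (e',D)\longleftrightarrow(e,D,e',C).
\]
Let $I'$ be $I$ with the black vertex $(e',D)$ replaced by the white vertex $(e',B)$. No edge of $B$ had its black end in $I$, so $I'$ is independent, and $B$ and $D$ are disjoint. No edge of $D$ had its white end in $I$, so none has its white end in $I'$. The new pair is therefore counted by $Z_\bullet$, and $e'$ is the first edge of $(e,D,e',C)$ whose white end is in $I'$.

Conversely, take a pair $(\sigma',I')$ counted by $Z_\bullet$, define $e'$ by this last property, and perform the reverse change. No edge of $D$ has its white end in $I'$, so the resulting set $I$ is independent and $D$ is disjoint from $B$. No edge of $B$ has its black end in $I'$, so none has its black end in $I$. The two constructions are thus inverse to each other. They exchange one factor $x_2$ for one factor $y_1$, which proves the claim.
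\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
We show by induction on $|E|$ that the left side equals $\sum_\sigma N_{\Gamma(\sigma)}$. Both are $1$ when $E$ is empty. Otherwise let $e$ be the first edge, so that $M(\Gamma(\sigma))=1+M(\Gamma^e(\sigma))$. By \eqref{eq:rel}, an isolated vertex contributes a factor $t$ to $N_\Gamma$. Lemma \ref{lem:markov} and the induction hypothesis give
\[
\sum_\sigma t^{|\Gamma(\sigma)|}u^{M(\Gamma(\sigma))}=ut^2\sum_\sigma t^{|\Gamma^e(\sigma)|}u^{M(\Gamma^e(\sigma))}=ut^2\sum_\sigma N_{\Gamma^e(\sigma)}.
\]
Lemma \ref{lem:switch} completes the induction, and Lemma \ref{lem:char} gives the result.
\end{proof}

The weights $\E[u^G]$ and $\E[u^M]$ are multiplicative over components, and the power of $t$ records the genus of a connected map with given faces. So under \eqref{eq:spec}, the series $F_g$ counts the connected maps of genus $g$ with weight $t^{|\m|}q(\m)\E[u^{G(\m,s)}]$ or $t^{|\m|}q(\m)\E[u^{M(\m)}]$, according to the table used.

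\begin{proof}[Proof of Theorem \ref{thm:id}]
Take $t=1$. A rooted map with $m$ edges corresponds to $(m-1)!$ edge-labelled bicoloured maps. Normalizing a coefficient of $F_g$, we thus get one polynomial $\Psi(S)$, homogeneous of degree $|\m|$, which equals $\E[u^{G(\m,s)}]$ for \eqref{eq:tabG} and $\E[u^{M(\m)}]$ for \eqref{eq:tabM}. At $u=1$ both tables give $jS_j=2^j-2$. Let $\Psi_j$ be $\partial\Psi/\partial S_j$ at this point. Euler's identity and differentiation at $u=1$ give
\[
|\m|=\sum_{j\ge2}(2^j-2)\Psi_j,\qquad2\,\E[M(\m)]=\sum_{j\ge2}2^{j-1}\Psi_j,
\]
\[
|\m|\,p(s)=\frac{\dd}{\dd s}\E[G(\m,s)]=\sum_{j\ge2}\big((2-2s)^{j-1}+2^{j-1}-2\big)\Psi_j.
\]
Now take $s=1/2$ and $s=1$.
\end{proof}

\section{The generating function of planar maps}\label{sec:planar}

In this section we compute the planar series $F=F_0$ and prove Theorem \ref{thm:gf}. Until the last step, the $S_j$ are indeterminates.

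\subsection{Removing a face}

Introduce the operator $\mathcal D(z)=\sum_{j\ge2}(j-1)z^{j-2}\,\partial/\partial S_j$.

\begin{lemma}\label{lem:HJ}
For $k\ge1$,
\[
k\,\frac{\partial F}{\partial q_k}=\frac1k\,[z^{-1}]\Big(H(z)\,e^{\mathcal D(z)F}\Big)^k.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:C} write $z=z_1$ and $k=k_1$. The factor coupling $z$ and $z_j$ is the telescoping product
\[
\prod_{m=0}^{k_j-1}K(z_j-m-z),\qquad K(w)=\frac{w(w+k-1)}{(w-1)(w+k)}=1+\frac k{w^2}+O(w^{-3}).
\]
In the variables $z_2,\dots,z_\ell$, its effect is to multiply $H(\cdot)$ by $K(\cdot-z)$. This replaces $S_j$ by $S_j+\Delta_j(z)$, where $\Delta_j$ is a polynomial with leading term $k(j-1)z^{j-2}$. Hence
\[
C_{(k,\mu)}(S)=\frac1k[z^{-1}]\,H(z)\cdots H(z-k+1)\,C_\mu\big(S+\Delta(z)\big).
\]
Summing over $\mu$ and dividing by $\mathcal Z(S)$, we obtain
\[
k\,\frac{\partial\log\mathcal Z}{\partial q_k}=\frac1k[z^{-1}]\,H(z)\cdots H(z-k+1)\exp\Big(\log\mathcal Z\big(S+\Delta(z)\big)-\log\mathcal Z(S)\Big).
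\]
Give degree $1$ to $z$. By \eqref{eq:genus} and Taylor's formula, the exponent is $k\mathcal D(z)F$, which has degree $0$, plus terms of negative degree. Each $H(z-m)$ is $H(z)$, which has degree $1$, plus terms of lower degree. The lemma follows by keeping the terms of degree $k+1$.
\end{proof}

\begin{remark}
At $q=0$, the lemma says that rooted plane trees with $k$ edges have total weight $\frac1k[z^{-1}]H^k$. Up to sign, this is the free cumulant in Biane's asymptotics of characters \cite{Biane}; see \cite[Theorem 9]{FS}. For matchings and $t=1$ we have $H(z)=z/(1-u(z-1)^{-2})$, so the coefficient of $u^j$ is $\frac1k\binom{k+j-1}{j}\binom{k}{2j-1}$. This recovers the formula of \cite[Theorem 3]{Contat}.
\end{remark}

\subsection{Solving the equation}

We solve this equation by a change of variable. The residue computation below is of a kind familiar from dispersionless integrable hierarchies \cite{TT}.

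We work with power series in $q=(q_1,q_2,\dots)$ whose coefficients lie in $\mathbb Q[S]((\zeta^{-1}))$. Such a series is called \emph{polynomial} if all its coefficients are polynomials in $\zeta$, and $O(\zeta^{-m})$ is also understood coefficientwise. We write $\Res A\,\dd\zeta=[\zeta^{-1}]A$. If $Q$ is polynomial and vanishes at $q=0$, then the substitution $z=\zeta-Q(\zeta)$ is defined by Taylor's formula. It is invertible, it preserves polynomials, and it preserves residues of differential forms. We denote its inverse by $\zeta(z)$.

There are unique polynomials $Q(\zeta)$ and $P(z)$ vanishing at $q=0$, and a unique series $X=\zeta+O(1)$, such that
\begin{equation}\label{eq:RH}
X=H(z)\,e^{P(z)},\qquad z=\zeta-Q(\zeta),\qquad Q=\sum_kq_k\Phi_k,\qquad\Phi_k(\zeta)=[X(\zeta)^k]_{\ge0}.
\end{equation}
Indeed, given $Q$, the first equation says that $\log(X/\zeta)$ and $-P$ are the negative part and the polynomial part of $\log\big(H(\zeta-Q(\zeta))/\zeta\big)$. Knowing $X$ up to order $m$ in $q$ then determines $Q$ up to order $m+1$.

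\begin{prop}\label{prop:planar}
We have $X=\zeta+O(\zeta^{-1})$ and, for $k\ge1$ and $j\ge2$,
\[
k\,\frac{\partial^2F}{\partial q_k\,\partial S_j}=[z^{j-1}]\,\Phi_k(\zeta(z)).
\]
\end{prop}

\begin{proof}
Let $\gamma$ be the constant term of $X(\zeta)$. By \eqref{eq:RH},
\begin{equation}\label{eq:zX}
z=X-\gamma-\sum_kq_kX^k+\sum_{m\ge1}r_mX^{-m}
\end{equation}
for some $r_m\in\mathbb Q[S][[q]]$. This gives $\Res z\,\dd X/X=-\gamma$. On the other hand,
\[
\Res z\,\frac{\dd X}X=\Res z\Big(\frac{H'(z)}{H(z)}+P'(z)\Big)\dd z=0,
\]
because $zH'/H=1+O(z^{-2})$. So $\gamma=0$.

Let $\delta$ be a derivative with respect to one of the $q_k$ or $S_j$, taken at fixed $z$. Apply $\delta$ to \eqref{eq:zX} and multiply by $\dd X/X$. Since $X^k\,\dd X/X=\dd\Phi_k/k+O(\zeta^{-2})\,\dd\zeta$, we get
\begin{equation}\label{eq:var}
(\delta\log H+\delta P)\,\dd z=\sum_k\frac{\delta q_k}{k}\,\dd\Phi_k+O(\zeta^{-2})\,\dd\zeta.
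\end{equation}
For $\delta=\partial/\partial q_k$, the left side is a polynomial times $\dd\zeta$. The error term therefore vanishes, and
\begin{equation}\label{eq:dP}
k\,\frac{\partial P}{\partial q_k}(z)=\frac{\dd}{\dd z}\Phi_k(\zeta(z)).
\end{equation}
For $\delta=\partial/\partial S_j$, equation \eqref{eq:var} reads $(z^{-j}+\delta P)\,\dd z=O(\zeta^{-2})\,\dd\zeta$. Put $W_k=\frac1k\Res X^k\,\dd z$. As $X^k-\Phi_k=O(\zeta^{-1})$ and $\Phi_k\,\delta P$ is polynomial,
\begin{equation}\label{eq:dW}
\frac{\partial W_k}{\partial S_j}=\Res X^k(z^{-j}+\delta P)\,\dd z=\Res\Phi_k\,(z^{-j}+\delta P)\,\dd z=[z^{j-1}]\,\Phi_k(\zeta(z)).
\end{equation}
Comparing \eqref{eq:dP} and \eqref{eq:dW}, we find that for all $k$,
\[
k\,\frac{\partial P}{\partial q_k}(z)=\mathcal D(z)W_k=\mathcal D(z)\Big(\frac1k[w^{-1}]\big(H(w)e^{P(w)}\big)^k\Big).
\]
These equations and the value $P=0$ at $q=0$ determine $P$ order by order in $q$. By Lemma \ref{lem:HJ}, they are also satisfied by $\mathcal D(z)F$. Hence $P(z)=\mathcal D(z)F$ and $W_k=k\,\partial F/\partial q_k$, so \eqref{eq:dW} is the desired formula.
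\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf} and of the first part of Theorem \ref{thm:match}]
Specialize $S$ as in \eqref{eq:spec} and put $\zeta_i=\zeta(t\theta_i)$. Then $\zeta_i=t\theta_i+Q(\zeta_i)$ and
\[
z-t\theta_i=(\zeta-\zeta_i)\Big(1-\frac{Q(\zeta)-Q(\zeta_i)}{\zeta-\zeta_i}\Big).
\]
The logarithm of the last factor is polynomial. The negative part of $\log(H(z)/\zeta)$ is therefore $\sum_i\varepsilon_i\log(1-\zeta_i/\zeta)$. So $X$ has the form \eqref{eq:system}, and $(\zeta_i)$ is the solution of that system. Since $X$ has no constant term, $\sum\varepsilon_i\zeta_i=0$ and $\Phi_1=\zeta$. By Proposition \ref{prop:planar} and $\sum\varepsilon_i\theta_i=0$,
\[
\frac{\partial^2F}{\partial t\,\partial q_1}=-\sum_i\varepsilon_i\theta_i\sum_{j\ge2}(t\theta_i)^{j-1}[z^{j-1}]\zeta(z)=-\sum_i\varepsilon_i\theta_i\zeta_i.
\]

Now $\partial F/\partial q_1$ counts bicoloured planar maps with a distinguished unweighted face of degree $2$. These maps have no nontrivial automorphism. The one-edge map contributes $C_{(1)}=S_2$. For all the others, closing the distinguished face into an edge, oriented from black to white, is a bijection with rooted bipartite planar maps. This bijection preserves $N_\m$. Since a map with $m$ edges has $m$ possible root edges, we obtain the identity
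\[
\frac{\partial F}{\partial q_1}=S_2+\sum_kk\,q_k\frac{\partial F}{\partial q_k}
\]
on all staircases, and hence for all $S$. Under \eqref{eq:spec}, the last sum counts rooted bipartite planar maps with weight $t^{|\m|}q(\m)\E[u^{G(\m,s)}]$ or $t^{|\m|}q(\m)\E[u^{M(\m)}]$. We conclude by differentiating in $t$, using $\partial S_2/\partial t=-t\sum\varepsilon_i\theta_i^2$.
\end{proof}

\section{Jamming constants and fluctuations}\label{sec:limit}

In this section the $q_k$ are numbers as in Theorem \ref{thm:clt}, and we treat both algorithms together. Since $q_1=0$, each power of $t$ in $\zeta_i$ involves finitely many monomials in $q$. The $\zeta_i$ are now the unique solution of \eqref{eq:system} in power series in $t$ without constant term. Put
\[
Y(t,u)=-\sum_i\varepsilon_i\theta_i\zeta_i.
\]
For $n\ge3$, the probability generating function of $G(\m_n,s)$, or of $M(\m_n)$, is $[t^{n-1}]Y(t,u)/[t^{n-1}]Y(t,1)$.

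\subsection{Gaussian fluctuations}

Write $c=\zeta_1$ and $b=\zeta_3$. We eliminate $\zeta_2$ by means of $\sum\varepsilon_i\zeta_i=0$, and keep the equations of \eqref{eq:system} with $i\ne2$.

We first look at $u=1$. Then $\varepsilon_3=0$ in \eqref{eq:tabG}, while $\zeta_3=\zeta_4$ for \eqref{eq:tabM}. In both cases $\zeta_2=2c$, $Y=2c$ and
\[
X(\zeta)=\frac{(\zeta-c)^2}{\zeta-2c}=\zeta+\frac{c^2}{\zeta-2c}.
\]
So $Q(\xi)$, which we denote by $Q_c(\xi)$, is a power series in $(c,\xi)$ with nonnegative coefficients. The substitution $\zeta=c(2-x)$ gives $X=-c(1-x)^2/x$, whence
\[
Q_c\big(c(2-x)\big)=\sum_kq_kc^k\sum_{j=0}^k\binom{2k}{k+j}(-x)^j.
\]
The identities $\sum_{j\ge0}(-1)^j\binom{2k}{k+j}=\binom{2k-1}{k}$ and $\sum_{j\ge0}j\binom{2k}{k+j}=k\binom{2k-1}k$ yield
\[
Q_c(c)=f(c),\qquad Q_c(2c)=2f(c),\qquad Q_c'(3c)=f'(c).
\]
Thus $Q_R'(3R)=1$, and $Q_R'<1$ on $[0,2R]$. The function $z(\xi)=\xi-Q_R(\xi)$ is increasing on $[0,2R]$, with $z(0)\le0$, and
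\begin{equation}\label{eq:psi}
z\big(R(2-x)\big)=2t_*\big(1-\psi(x)\big).
\end{equation}
This proves the properties of $\psi$ announced in the introduction.

\begin{prop}\label{prop:quasi}
There are functions $t_*(u)$ and $B(u)$, analytic near $1$, with $t_*(1)=t_*$ and $B(1)=1$, such that
\[
\frac{[t^{n-1}]Y(t,u)}{[t^{n-1}]Y(t,1)}=B(u)\Big(\frac{t_*}{t_*(u)}\Big)^n\big(1+O(1/n)\big)
\]
uniformly for $u$ in a complex neighbourhood of $1$.
\end{prop}

\begin{proof}
At $u=1$ the system reads $c=t+f(c)$ and $b=\theta_3t+Q_c(b)$, with $0\le\theta_3\le2$. The series $c(t)$ has nonnegative coefficients and $c(t_*)=R$. Since $2c=2t+Q_c(2c)$, the coefficients of $b(t)$ lie between $0$ and those of $2c(t)$. Hence $c$ and $b$ are continuous on $|t|\le t_*$, and there
\[
|c|\le R,\qquad|b|\le2R,\qquad|Q_c'(b)|\le Q_R'(2R)<1.
\]

The series $V(X)=\sum q_kX^k$ has radius of convergence larger than $4R$. At the points just described, $|X(\zeta)|\le4R$ on the circle $|\zeta|=3R$. Integrating over a slightly larger circle, the formula
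\begin{equation}\label{eq:cauchy}
Q(\xi)=\frac1{2\pi\mathrm i}\oint\frac{V(X(\zeta))}{\zeta-\xi}\,\dd\zeta
\end{equation}
shows that the system is analytic in $t$, $u$ and the $\zeta_i$ near this compact set of points.

At $u=1$ its Jacobian is triangular. For \eqref{eq:tabG}, in the unknowns $(c,b)$, the diagonal entries are $1-f'(c)$ and $1-Q_c'(b)$. For \eqref{eq:tabM}, use the unknowns $(\zeta_3-\zeta_4,c,\zeta_4)$, and take first the difference of the equations for $\zeta_3$ and $\zeta_4$. The diagonal entries are then $1-Q'_c(b)$, $1-f'(c)$ and $1-Q'_c(b)$.

Let $d=\gcd\{k-1:q_k>0\}$. For $|c|\le R$, we have $f'(c)=1$ only if $c=\omega R$ with $\omega^d=1$, and then $t=\omega t_*$. Remove small discs around these $d$ points from the disc $|t|\le t_*$. By the implicit function theorem and compactness, the solution continues analytically to a neighbourhood of what remains, for $u$ close to $1$.

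Near $t_*$, take $(c,u)$ as parameters and $t$ as an unknown. The entry $1-f'(c)$ is replaced by $-1$, so $t=T(c,u)$ and the other $\zeta_i$ are analytic near $(R,1)$. The function $T(c,1)=c-f(c)$ has a nondegenerate critical point at $R$. Thus $T(\cdot,u)$ has a critical point near $R$, with an analytic critical value $t_*(u)$, and $c$ is an analytic function of $u$ and $\sqrt{1-t/t_*(u)}$. By local uniqueness, this solution agrees with the continuation above. The coefficient of the square root in $Y$ is nonzero, since $Y=2c$ at $u=1$. The other singular points are handled by the symmetry $\zeta_i(\omega t)=\omega\zeta_i(t)$.

Singularity analysis \cite[Chapter VI and Section IX.7]{FlS} now gives, for $n\equiv2\pmod d$,
\[
[t^{n-1}]Y(t,u)=A(u)\,n^{-3/2}\,t_*(u)^{-n}\big(1+O(1/n)\big)
\]
uniformly in $u$, with $A$ analytic and $A(1)\ne0$.
\end{proof}

Take $u=e^{\mathrm i\xi/\sqrt n}$ in Proposition \ref{prop:quasi} and apply L\'evy's theorem. We obtain the central limit theorems of Theorems \ref{thm:clt} and \ref{thm:match}. The density and the variance are the first two derivatives at $a=0$ of $-\log t_*(e^a)$.

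\subsection{The limiting densities}

\begin{proof}[End of the proof of Theorem \ref{thm:clt} and of the second part of Theorem \ref{thm:match}]
Since $\partial_cT(R,1)=0$, the density is $-\partial_uT(R,1)/t_*$. Let $\delta$ denote the derivative in $u$ at $u=1$, with $c=R$ fixed. The equation $\theta_1t=c-Q(c)$ and \eqref{eq:cauchy} show that the density equals
\begin{equation}\label{eq:density}
\delta\theta_1+\frac{J(\delta\log X)}{t_*},\qquad\text{where}\quad J(L)=\frac1{2\pi\mathrm i}\oint\frac{X\,V'(X)\,L(\zeta)}{\zeta-R}\,\dd\zeta.
\end{equation}
For $\xi\in[0,2R]$ put $L_\xi(\zeta)=\frac1{\zeta-2R}-\frac1{\zeta-\xi}$. Using $\frac{X'}{X}=\frac{\zeta-3R}{(\zeta-R)(\zeta-2R)}$, we get
\begin{equation}\label{eq:J}
J(L_\xi)=\frac{2R-\xi}{2\pi\mathrm i}\oint\frac{\dd V(X)}{(\zeta-3R)(\zeta-\xi)}=(2R-\xi)\,\frac{Q_R'(3R)-Q_R'(\xi)}{3R-\xi}=\frac{2R-\xi}{3R-\xi}\,z'(\xi).
\end{equation}

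For the independent set, $z(b)=2(1-s)t_*$, so $b=R(2-\psi^{-1}(s))$ by \eqref{eq:psi}. We have $\delta\theta_1=s$ and $\delta\varepsilon_3=-\delta\varepsilon_2=1/2$. The relation $\sum\varepsilon_i\zeta_i=0$ gives $\delta\zeta_2=-(2R-b)/2$. Therefore
\[
\delta\log X=\frac12\log\frac{\zeta-b}{\zeta-2R}-\frac{2R-b}{2(\zeta-2R)}=-\frac12\int_b^{2R}L_\xi\,\dd\xi.
\]
By \eqref{eq:density}, \eqref{eq:J} and the change of variable $\xi=R(2-x)$, the density is
\[
s-\int_0^{\psi^{-1}(s)}\frac{x}{1+x}\,\psi'(x)\,\dd x=\rho(s).
\]

For the matching, $z(b)=0$, so $b=R(2-x)$ with $x=\psi^{-1}(1)$. Here $\delta\theta_1=0$. The difference of the equations for $\zeta_3$ and $\zeta_4$ gives $z'(b)\,\delta(\zeta_3-\zeta_4)=-t_*/2$, and we also have $\delta\zeta_2=-\delta(\zeta_3-\zeta_4)$. Hence $\delta\log X=\frac{t_*}{2z'(b)}L_b$, and the density is
\[
\frac{x}{2(1+x)}=\frac{1-\rho'(1)}2.
\]

Finally, for quadrangulations take $q_2=1$ and all other $q_k=0$. Then $R=1/6$, $t_*=1/12$ and $\psi(x)=(x^2+2x)/6$. So $\rho'(s)=(1+6s)^{-1/2}$, which gives the stated values.
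\end{proof}

\subsection{Quadrangulations}

\begin{proof}[Proof of Theorem \ref{thm:quad} and end of the proof of Theorem \ref{thm:match}]
Keep the same weights, take $s=1$, and put
\[
h(x)=\sum_i\varepsilon_i\sqrt{1-4\theta_ix},\qquad\tilde h(x)=\sum_i\varepsilon_i\theta_i\sqrt{1-4\theta_ix}.
\]
The function $h$ is the one in the statements, and termwise differentiation gives $2x\tilde h'-\tilde h=h'/2$.

Since $X$ has no constant term, $Q(\zeta)=\zeta^2+Q(0)$. Set $D=1-4Q(0)$ and $x=t/D$. Solving the quadratic equations \eqref{eq:system} gives $1-2\zeta_i=\sqrt D\sqrt{1-4\theta_ix}$. Summing with weights $\varepsilon_i$, we find $\sqrt D\,h(x)=1$. Thus
\begin{equation}\label{eq:param}
t=\frac{x}{h(x)^2},\qquad1-2\zeta_i=\frac{\sqrt{1-4\theta_ix}}{h(x)},\qquad Y=\frac{\tilde h(x)}{2h(x)}.
\end{equation}
We change variable from $t$ to $x$ in the residue at $0$, and integrate by parts:
\begin{align*}
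[t^{n+1}]Y&=[x^{-1}]\,\frac{\tilde h\,h^{2n+1}}{2x^{n+1}}\Big(\frac1x-\frac{2h'}h\Big)=\frac1{2(2n+1)}\,[x^{n+1}]\,h^{2n+1}\,(2x\tilde h'-\tilde h)\\
&=\frac{n+2}{4(2n+1)(2n+2)}\,[x^{n+2}]\,h^{2n+2}.
\end{align*}
Dividing by $n+2$ and by the number $2\cdot3^n(2n)!/(n!\,(n+2)!)$ of rooted quadrangulations \cite{Tutte} proves \eqref{eq:quad} for both algorithms.

It remains to compute the variances. At $u=1$, as $x$ goes from $0$ to $3/28$, the value of $c$ in \eqref{eq:param} increases from $0$ to $R=1/6$ with nonzero derivative. So $x$ can replace $c$ as a local parameter, and $t_*(u)$ is the critical value of $x/h(x)^2$ near $x=3/28$. Put $u=e^a$ and $y=1/(4x)-\theta_1$. Then $1/t=4\phi(y,a)^2$, where $\phi$ is
\begin{align*}
&2\sqrt y-\sqrt{y-1}+\tanh(a/2)\big(\sqrt{y+e^a}-\sqrt{y-1}\big)&&\text{for the independent set,}\\
&2\sqrt y+\sqrt{y+1}-\sqrt{y-e^{a/2}}-\sqrt{y+e^{a/2}}&&\text{for the matching.}
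\end{align*}
At $(y,a)=(4/3,0)$ both functions satisfy $\phi=\sqrt3$, $\phi_y=0$ and $\phi_{yy}/\phi=9/16$. The other derivatives are as follows.
\[
\begin{array}{c|ccc}
&\phi_a/\phi&\phi_{ay}/\phi&\phi_{aa}/\phi\\\hline
\text{independent set}&\frac16(\sqrt7-1)&-\frac14(1-7^{-1/2})&\frac12\,7^{-1/2}\\[3pt]
\text{matching}&\frac14(1-7^{-1/2})&-\frac38(1-7^{-3/2})&\frac18(1-7^{-1/2})+\frac3{16}(1+7^{-3/2})
\end{array}
\]
Differentiating the critical value of $2\log\phi$ twice in $a$ gives
\[
\sigma^2=2\Big(\frac{\phi_{aa}}\phi-\frac{\phi_{ay}^2}{\phi\,\phi_{yy}}-\frac{\phi_a^2}{\phi^2}\Big).
\]
This equals $(20\sqrt7-44)/63$ for the independent set and $(77\sqrt7-53)/2744$ for the matching.
\end{proof}

\end{document}
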